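\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\Op}{\overline{\Omega'}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[A short proof of non-zero constraints with random boundary values]{A short proof of non-zero constraints in elliptic PDE with random boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In hybrid imaging, the coefficients of an elliptic PDE are recovered from interior data. The reconstruction formulae require certain expressions in the solutions, for instance their Jacobian, to stay away from zero. Alberti proved that this can be achieved with high probability by using independent sub-Gaussian boundary values. His proof relies on a quantitative Runge approximation theorem and on concentration inequalities.

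We give a short proof that needs neither tool. It consists of one application of unique continuation and a finite cover of the class of admissible operators. The conclusion is also stronger: no moment condition is required, the probability of failure decays exponentially in the number of samples, and a single event works for all admissible coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Electrical and optical properties distinguish well between tissues, but boundary measurements determine them in a very unstable way. Hybrid modalities, such as photoacoustic and acousto-electric tomography, use a second physical effect to obtain data inside the body \cite{bal,AC-book}. These data involve both the coefficients of an elliptic PDE and some of its solutions. To extract the coefficients one usually divides by a solution, by one of its derivatives or by a Jacobian. The boundary values must therefore be selected so that these quantities do not vanish, although the equation itself is unknown.

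For the conductivity equation in the plane, such a selection is provided by results of Rad\'o--Kneser--Choquet type \cite{AN}. In three dimensions, no fixed boundary value excludes critical points for all conductivities \cite{ABD}. Complex geometrical optics solutions \cite{BU10}, boundary control \cite{BC} and the Runge approximation \cite{BU13} give suitable boundary values in higher dimensions, but these depend on the coefficients. The Whitney reduction argument of \cite{AC-whitney} shows that a small number of generic solutions is enough, without giving a lower bound for the constraint.

Alberti \cite[Theorem~1]{alberti} obtained such a lower bound by drawing the boundary values at random. For an $n$-linear constraint in dimension $d$, and $N$ independent $n$-tuples of sub-Gaussian boundary values, he showed that at each point at least one $n$-tuple satisfies the constraint with a uniform bound, except on an event of probability less than $C_1N^d\exp(-C_2N^{1/n})$. This result is the basis of the error analysis for quantitative photoacoustic tomography in \cite{ACZ}. Random boundary values have also been used recently to identify coefficients in finite-dimensional classes \cite{ASS}, which is a different question.

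The proof in \cite{alberti}, the only one we are aware of, first bounds the variance of the constraint from below. This requires a Karhunen--Lo\`eve expansion, a local approximation of solutions with frozen coefficients, and a new quantitative Runge theorem, in the spirit of \cite{RS}, that is uniform in the operator and in the subdomain. Tail estimates, a concentration inequality for heavy-tailed variables and a net argument then give the result.

The aim of this note is to prove the same theorem without any of these steps (see Theorem~\ref{thm:main} and its corollary). The observation is that no average needs to be estimated, because one good sample at each point is enough. For every operator and every point, the good samples contain an open set of positive probability. By compactness, finitely many of these open sets serve all operators and all points, and the chance that $N$ samples miss one of them is exponentially small.

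The existence of good samples follows from a qualitative fact, Theorem~\ref{thm:local}: a functional localised at a point that annihilates all solutions must annihilate all smooth functions. Its proof adapts the duality argument of Lax \cite{lax} and Malgrange \cite{malgrange}. For directional derivatives and smooth coefficients, a closely related statement is in Bal and Courdurier \cite[Section~3]{BC}. The compactness of the coefficients is an idea taken from \cite[Section~5]{alberti}, and we give a shorter proof of it. Finite covers have been used before to select finitely many boundary values, for example over the points of the domain in \cite{BU13} and over a compact class of conductivities in \cite{harrach}. Our contribution is to combine these ideas so that the quantitative steps become unnecessary. No result of \cite{alberti} is used, and its quantitative Runge theorem is not reproved here.

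Section~\ref{sec:setting} contains the setting and Theorem~\ref{thm:main}. Section~\ref{sec:local} recalls the two classical facts on elliptic equations that we use, and states Theorem~\ref{thm:local}. The proofs occupy Sections~\ref{sec:proof-main} and~\ref{sec:proof-local}.

\section{Non-zero constraints with random boundary values}\label{sec:setting}

\subsection{The elliptic equation}

The setting is that of \cite{alberti}, and all functions are real-valued. Fix a bounded connected Lipschitz domain $\Omega\subseteq\R^d$, $d\ge2$, and $\Lambda\ge1$. We denote by $\A$ the set of operators
\[
L\colon H^1(\Omega)\to H^{-1}(\Omega),\qquad Lu=-\dive(a\nabla u)+qu,
\]
with the following properties:
\begin{itemize}
\item the matrix field $a$ is symmetric, and
\begin{equation}\label{eq:coeff}
a\ge\Lambda^{-1}I,\qquad \|a\|_{W^{1,\infty}(\Omega)}\le\Lambda,\qquad \|q\|_{L^\infty(\Omega)}\le\Lambda;
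\end{equation}
\item the restriction of $L$ to $H^1_0(\Omega)$ is invertible, and its inverse satisfies
\begin{equation}\label{eq:inverse}
\|L^{-1}\|_{H^{-1}(\Omega)\to H^1_0(\Omega)}\le\Lambda.
\end{equation}
\end{itemize}
We suppose that $\A$ is non-empty and equip it with the distance given by the operator norm.

Write $H=H^{1/2}(\bo)$, and let $R\colon H\to H^1(\Omega)$ be a bounded right inverse of the trace. The solution of $Lu=0$ in $\Omega$ with boundary value $\varphi\in H$ is
\begin{equation}\label{eq:S}
S_L\varphi=R\varphi-L^{-1}LR\varphi.
\end{equation}

\subsection{Non-zero constraints}

Fix a Lipschitz domain $\Omega'\Subset\Omega$ and set $X=C^{1,1/2}(\Op)$. Functions defined on larger sets are viewed as elements of $X$ by restriction. In particular, $S_L\varphi\in X$ by Proposition~\ref{prop:reg} below. A constraint is described by a bounded multilinear map
\[
\zeta\colon X^n\to C^{0,1/2}(\Op),\qquad n\ge1,
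\]
which is \emph{local}: if $u,v\in X^n$ agree near a point $x\in\Op$, then $\zeta(u)(x)=\zeta(v)(x)$.

\begin{rem*}
This is the sense in which locality is used in \cite[proof of Lemma~3]{alberti}. The definition printed there, if read literally, allows the neighbourhood to be all of $\Op$ and so imposes no condition. That cannot be the intended meaning. Indeed, take $\psi\in C_c^\infty(\Omega')$ with $\int\psi=1$ and let $\zeta(u)$ be the constant $\int(\nabla u\cdot\nabla\psi+u\psi)$. Then $\zeta(1)=1$, but $\zeta$ vanishes on all solutions of $-\Delta u+u=0$.
\end{rem*}

\subsection{Examples}\label{sub:examples}

The maps $\zeta(u)=u$ and $\zeta(u)=\partial_{x_1}u$ are used to exclude nodal and critical points. The Jacobian and the augmented Jacobian,
\[
\det\begin{bmatrix}\nabla u_1&\cdots&\nabla u_d\end{bmatrix},\qquad
\det\begin{bmatrix}u_1&\cdots&u_{d+1}\\ \nabla u_1&\cdots&\nabla u_{d+1}\end{bmatrix},
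\]
correspond to $n=d$ and $n=d+1$. The associated reconstruction methods are described in \cite[\S2.3]{alberti} and \cite{AC-book}.

\subsection{Main result}

We make one non-degeneracy assumption on the constraint and one on the law of the boundary values. Both follow from their counterparts in \cite{alberti}.

\begin{assumption}\label{ass:zeta}
For each $x\in\Op$ there are $w_1,\dots,w_n\in C_c^\infty(\R^d)$ with $\zeta(w_1,\dots,w_n)(x)\ne0$.
\end{assumption}

\begin{rem*}
Assumption~1 of \cite{alberti} asks, for each $x\in\Op$, for solutions $u_1^0,\dots,u_n^0$ of the constant coefficient equation $\dive(a(x)\nabla u_i^0)=0$ in $\Omega$ such that $\|u_i^0\|_{C^{1,1/2}(\overline\Omega)}\le E$ and $|\zeta(u_1^0,\dots,u_n^0)(x)|\ge1$. These solutions are smooth in $\Omega$. Multiplying them by a function in $C_c^\infty(\Omega)$ equal to $1$ on $\Op$, we obtain Assumption~\ref{ass:zeta}, which involves neither $a$ nor $E$. In the examples of \S\ref{sub:examples} one can use the functions $1,x_1,\dots,x_d$.
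\end{rem*}

The support of a Borel probability measure $\nu$ on $H$ is the set of points all of whose open neighbourhoods have positive measure. Since $H$ is separable, $\nu(\supp\nu)=1$.

\begin{assumption}\label{ass:nu}
The measure $\nu$ is a Borel probability measure on $H$, and no non-zero bounded linear functional on $H$ vanishes identically on $\supp\nu$.
\end{assumption}

\begin{rem*}
Assumption~2 of \cite{alberti} asks that $\varphi\sim\nu$ be square-integrable, centred and sub-Gaussian, with injective covariance operator $\Sigma$. If $\langle\cdot,\psi\rangle_H$ vanishes on $\supp\nu$, then $\Sigma\psi=\E[\langle\varphi,\psi\rangle_H\,\varphi]=0$, and so $\psi=0$. Hence Assumption~\ref{ass:nu} holds.
\end{rem*}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:zeta} and~\ref{ass:nu}, there are constants $C_1,C_2,C_3>0$, determined by $\Omega$, $\Omega'$, $\Lambda$, $\zeta$ and $\nu$, with the following property. Let $N\ge1$, and let $\varphi_i^l$, for $1\le i\le n$ and $1\le l\le N$, be independent with law $\nu$. Then the event
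\begin{equation}\label{eq:max}
\max_{1\le l\le N}\bigl|\zeta(S_L\varphi_1^l,\dots,S_L\varphi_n^l)(x)\bigr|\ge C_3
\quad\text{for all }x\in\Op\text{ and }L\in\A
\end{equation}
has probability greater than $1-C_1e^{-C_2N}$.
\end{thm}

Since $e^{-C_2N}\le N^d\exp(-C_2N^{1/n})$ for $N\ge1$, the two remarks above give the original statement, with the same constants.

\begin{cor*}[{\cite[Theorem~1]{alberti}}]
Let $L\in\A$, and suppose that Assumptions~1 and~2 of \cite{alberti} hold. For every $N\ge n^{1/(d-1)}$, with probability greater than $1-C_1N^d\exp(-C_2N^{1/n})$, the solutions $u_i^l=S_L\varphi_i^l$ satisfy
\[
\max_{1\le l\le N}|\zeta(u_1^l,\dots,u_n^l)(x)|\ge C_3,\qquad x\in\Op.
\]
\end{cor*}

Let us compare the two statements.
\begin{itemize}
\item The event \eqref{eq:max} does not depend on $L$. A successful sample can thus be reused for every admissible medium.
\item Theorem~\ref{thm:main} requires no moments of $\nu$, and the constants do not involve $E$.
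\item The exponential rate is in general the best possible. Suppose that $0\in\supp\nu$, as for a centred Gaussian, and fix $L$, $x$ and any $C_3>0$. The $n$-tuples for which $|\zeta(S_L\varphi_1,\dots,S_L\varphi_n)(x)|<C_3$ form an open neighbourhood of $0$ in $H^n$, which has probability $\rho>0$. Hence \eqref{eq:max} fails with probability at least $\rho^N$.
\item Our constants come from compactness and are not explicit. The constants in \cite{alberti} are not explicit either, since the Runge theorem there is proved by contradiction.
\end{itemize}

The proof has two parts:
\begin{enumerate}
\item for each $L$ and $x$, the constraint is satisfied by some boundary values in $\supp\nu$;
\item finitely many neighbourhoods of these boundary values serve all $L$ and $x$, and the sample is very likely to visit each of them.
\end{enumerate}
Part (1) rests on the result stated in the next section.

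\section{Local functionals and global solutions}\label{sec:local}

We use two classical properties of elliptic equations. The first is interior regularity with a right-hand side in $L^p$, $p>d$; see \cite[Theorem~3.13]{HL} and \cite[Section~8.11]{GT}. From now on $p=4d$, so that $1-d/p=3/4$.

\begin{prop}\label{prop:reg}
Let $U\subseteq\Omega$ be open and $\chi\in C_c^\infty(U)$. If $L\in\A$, $u\in H^1(U)$ and $Lu=f\in L^p(U)$ in $U$, then $\chi u\in C^{1,3/4}(\R^d)$ and
\[
\|\chi u\|_{C^{1,3/4}(\R^d)}\le C\bigl(\|u\|_{H^1(U)}+\|f\|_{L^p(U)}\bigr),
\]
where $C$ depends only on $\Omega$, $U$, $\chi$ and $\Lambda$.
\end{prop}

The second is unique continuation from an open set; see \cite[Theorem~17.2.6]{hormander} or \cite{ARRV}.

\begin{prop}\label{prop:ucp}
Let $U\subseteq\R^d$ be open and connected, let $a$ be symmetric, Lipschitz and uniformly elliptic in $U$, and let $q\in L^\infty(U)$. If $G\in H^1(U)$ solves $-\dive(a\nabla G)+qG=0$ in $U$ and vanishes on a non-empty open subset of $U$, then $G=0$.
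\end{prop}

We call a bounded linear functional $\ell$ on $X$ \emph{local at} $x\in\Op$ if $\ell(v)=0$ whenever $v$ vanishes near $x$.

\begin{thm}\label{thm:local}
Let $L\in\A$ and let $\ell$ be local at a point $x\in\Op$. If $\ell(S_L\varphi)=0$ for all $\varphi\in H$, then $\ell(w)=0$ for all $w\in C_c^\infty(\R^d)$.
\end{thm}

Two features of this statement are worth noting.
\begin{itemize}
\item The function $w$ need not solve any equation. This is why we never have to construct local solutions or to approximate them by global ones.
\item It is essential that $\ell$ involves fewer than two derivatives: for smooth coefficients, $v\mapsto Lv(x)$ annihilates all solutions. Boundedness on $X$ ensures that the Green function with source $\ell$ is integrable, and so cannot be concentrated at $x$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\begin{lem}\label{lem:compact}
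The space $\A$ is compact, and $(L,\varphi)\mapsto S_L\varphi$ is continuous from $\A\times H$ to $X$.
\end{lem}

\begin{proof}
Take $L_k\in\A$ with coefficients $a_k$ and $q_k$. By the Arzel\`a--Ascoli and Banach--Alaoglu theorems, along a subsequence $a_k\to a$ uniformly and $q_k\to q$ weak* in $L^\infty(\Omega)$. The limit $a$ is symmetric, and \eqref{eq:coeff} holds for $(a,q)$. Let $L$ be the corresponding operator. By Rellich's theorem, the set
\[
P=\{uv:\|u\|_{H^1(\Omega)}\le1,\ \|v\|_{H^1(\Omega)}\le1\}
\]
is relatively compact in $L^1(\Omega)$. A bounded weak* convergent sequence converges uniformly on such a set, whence
\[
\|L_k-L\|\le\|a_k-a\|_{L^\infty(\Omega)}+\sup_{g\in P}\Bigl|\int_\Omega(q_k-q)g\Bigr|\longrightarrow0.
\]
For large $k$, a Neumann series shows that $L$ is invertible on $H^1_0(\Omega)$, with $\|L^{-1}\|\le\Lambda/(1-\Lambda\|L_k-L\|)$. Letting $k\to\infty$ gives \eqref{eq:inverse}, so $L\in\A$. This proves compactness.

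Now let $(L_k,\varphi_k)\to(L,\varphi)$ in $\A\times H$. By \eqref{eq:S} and the continuity of operator inversion, $S_{L_k}\varphi_k\to S_L\varphi$ in $H^1(\Omega)$. By Proposition~\ref{prop:reg}, with $U=\Omega$ and $\chi=1$ near $\Op$, this sequence is bounded in $C^{1,3/4}(\Op)$. It is therefore relatively compact in $X$, and so converges to $S_L\varphi$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\theta=(L,x)\in\Theta:=\A\times\Op$ and $\Phi=(\varphi_1,\dots,\varphi_n)\in H^n$, set
\[
Z(\theta,\Phi)=\zeta(S_L\varphi_1,\dots,S_L\varphi_n)(x).
\]
By Lemma~\ref{lem:compact}, $\Theta$ is compact and $Z$ is continuous. In particular, \eqref{eq:max} defines a closed, hence measurable, subset of $H^{nN}$.

\medskip
\emph{Step 1: for every $\theta\in\Theta$ there is $\Phi_\theta\in(\supp\nu)^n$ with $Z(\theta,\Phi_\theta)\ne0$.}
Let $\theta=(L,x)$, and take $w_1,\dots,w_n$ from Assumption~\ref{ass:zeta}. We replace these functions by solutions one at a time, keeping the value of $\zeta$ at $x$ non-zero. Suppose that $\varphi_1,\dots,\varphi_{i-1}\in\supp\nu$ have been chosen so that the functional
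\[
\ell(v)=\zeta(S_L\varphi_1,\dots,S_L\varphi_{i-1},v,w_{i+1},\dots,w_n)(x),\qquad v\in X,
\]
satisfies $\ell(w_i)\ne0$. For $i=1$ this is Assumption~\ref{ass:zeta}. Since $\ell$ is local at $x$, Theorem~\ref{thm:local} shows that the bounded functional $\ell\circ S_L$ on $H$ is not zero. By Assumption~\ref{ass:nu}, there is $\varphi_i\in\supp\nu$ with $\ell(S_L\varphi_i)\ne0$. After $n$ replacements we obtain $\Phi_\theta$.

\medskip
\emph{Step 2: a finite cover.}
By continuity, there are $c_\theta>0$ and open neighbourhoods $U_\theta$ of $\theta$ and $V_\theta$ of $\Phi_\theta$ such that $|Z|\ge c_\theta$ on $U_\theta\times V_\theta$. Since $\Phi_\theta\in(\supp\nu)^n$, we have $\nu^{\otimes n}(V_\theta)>0$. Choose a finite subcover $U_{\theta_1},\dots,U_{\theta_M}$ of $\Theta$, and put
\[
C_1=M,\qquad C_2=\min_j\nu^{\otimes n}(V_{\theta_j}),\qquad C_3=\min_jc_{\theta_j}.
\]
These numbers depend only on $\Omega$, $\Omega'$, $\Lambda$, $\zeta$ and $\nu$.

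The $n$-tuples $\Phi^l=(\varphi_1^l,\dots,\varphi_n^l)$ are independent with law $\nu^{\otimes n}$. If each $V_{\theta_j}$ contains at least one of them, then \eqref{eq:max} holds: any $\theta\in\Theta$ lies in some $U_{\theta_j}$, and $|Z(\theta,\Phi^l)|\ge C_3$ when $\Phi^l\in V_{\theta_j}$. The probability that some $V_{\theta_j}$ contains none of them is at most
\[
M(1-C_2)^N<C_1e^{-C_2N}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof-local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Step 1: reduction to sources that vanish near $x$.}
By Proposition~\ref{prop:reg} and \eqref{eq:inverse},
\[
T(f)=\ell(L^{-1}f)
\]
defines a bounded linear functional on $L^p(\Omega)$. If $w\in C_c^\infty(\R^d)$, then $Lw\in L^\infty(\Omega)$, because $a$ is Lipschitz. Moreover, $w-L^{-1}Lw=S_L(w|_{\bo})$ is annihilated by $\ell$. Therefore
\begin{equation}\label{eq:lT}
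\ell(w)=T(Lw),\qquad w\in C_c^\infty(\R^d),
\end{equation}
and it suffices to show that $T=0$. The functions that vanish near $x$ are dense in $L^p(\Omega)$. We may thus fix an open ball $B\Subset\Omega$ centred at $x$, and prove that $T$ vanishes on
\[
Y=\{f\in L^p(\Omega):f=0\text{ in }B\}.
\]

\medskip
\emph{Step 2: representation of $T$ on $Y$.}
Take $\chi\in C_c^\infty(B)$ equal to $1$ near $x$. For $f\in Y$, the function $v=L^{-1}f$ solves $Lv=0$ in $B$. Locality, Proposition~\ref{prop:reg} with $U=B$, and \eqref{eq:inverse} give
\[
|T(f)|=|\ell(\chi v)|\le C\|v\|_{H^1(B)}\le C\Lambda\|f\|_{H^{-1}(\Omega)},
\]
with $C$ independent of $f$. By the Hahn--Banach theorem and the reflexivity of $H^1_0(\Omega)$, there is $G\in H^1_0(\Omega)$ such that
\begin{equation}\label{eq:G}
T(f)=\int_\Omega Gf,\qquad f\in Y.
\end{equation}

\medskip
\emph{Step 3: $G=0$ outside $B$.}
Since $\Omega$ is a Lipschitz domain, $a$ extends to a symmetric Lipschitz matrix field on $\R^d$. For small $\delta>0$, the extension is uniformly elliptic in $\widetilde\Omega=\{y:\operatorname{dist}(y,\Omega)<\delta\}$. Extend $q$ and $G$ by zero, so that $G\in H^1(\widetilde\Omega)$. The open set $U=\widetilde\Omega\setminus\overline B$ is connected, because $\widetilde\Omega$ is connected, $\overline B\subseteq\widetilde\Omega$ and $d\ge2$.

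If $w\in C_c^\infty(U)$, then $w$ vanishes near $x$ and $(Lw)|_\Omega\in Y$. Integrating by parts, and using the symmetry of $a$, \eqref{eq:G}, \eqref{eq:lT} and locality, we find
\[
\int_U(a\nabla G\cdot\nabla w+qGw)=\int_\Omega G\,Lw=T(Lw)=\ell(w)=0.
\]
Thus $LG=0$ in $U$. As $G$ vanishes on the non-empty open set $\widetilde\Omega\setminus\overline\Omega\subseteq U$, Proposition~\ref{prop:ucp} yields $G=0$ in $U$. By \eqref{eq:G}, $T$ vanishes on $Y$.
\end{proof}

\end{document}
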